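# Free data for instantons on quaternionic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devchand, Pontecorvo and Spiro describe local instantons on quaternionic Kähler manifolds by holomorphic prepotentials modulo an infinite-dimensional gauge group. We remove this gauge freedom, and also the need for a metric. On every quaternionic manifold and for every real Lie group, restriction to the complex null cone of a point is a bijection from framed instanton germs onto a vector space. Equivalently, the symmetrised covariant derivatives of the curvature at the point are complete invariants, subject only to a linear reality condition and a Cauchy estimate. We also find the sharp radius of existence on $\mathbb H^n$, and show that an instanton of charge $c$ on $\mathbb{HP}^n$ is determined by the first $2c$ invariants.

## 1. Introduction

A *quaternionic manifold* is a $4n$-manifold $M$ with a bundle $Q\subset\operatorname{End}TM$ that is locally spanned by a quaternionic triple and is preserved by a torsion-free connection. For $n=1$ we also require the twistor space to be integrable. Quaternionic Kähler manifolds of any signature and hypercomplex manifolds are examples.

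A connection on a principal $G$-bundle is an *instanton* if its curvature $F$ has type $(1,1)$ for every $J\in Q$ with $J^2=-1$. Write $T_xM\otimes\mathbb C=H\otimes E$, with $\dim H=2$ and $\dim E=2n$. The condition says that the 2-form $F$ lies in $\Lambda^2H^*\otimes S^2E^*$.

A *framing* at $x$ is a point of the fibre over $x$. Let $\mathcal I_x(G)$ be the set of isomorphism classes of germs at $x$ of smooth framed instantons.

### Previous results

The Ward correspondence identifies instantons with holomorphic bundles on twistor space that are trivial on the twistor lines [Wa, AHS, MS]. Locally it describes them by nonabelian cocycles modulo coboundaries.

The harmonic space method [GIOS] replaces cocycles by prepotentials. It was extended from flat space to hyperkähler and related geometries in [ACD] and [DPS1]. The latter paper also gives a normalisation of prepotentials on hyperkähler manifolds.

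For quaternionic Kähler manifolds, the best result I know is that of Devchand, Pontecorvo and Spiro [DPS2, Theorems 5.3, 5.4 and §5.3.3]. Local instantons correspond to holomorphic maps $A_{--}$ on an $\mathrm{SL}_2(\mathbb C)$-bundle over the Swann bundle, modulo analytic gauge transformations. These transformations form an infinite-dimensional group, so comparing two prepotentials requires solving a differential equation. Compact structure groups are treated through a matrix-valued map that must itself solve a nonlinear differential system [DPS2, Theorem 6.4].

### New results

Let $Z$ be the twistor space and $L$ the twistor line of $x$. The lines $L_y$ near $L$ are parametrised by a complexification $X$ of a neighbourhood of $x$. Put

$$C=\{(y,\eta)\in X\times L:\ \eta\in L_y\}.$$

This is a complex manifold of dimension $2n+1$, fibred over $L$ and containing $L=\{x\}\times L$. For $n=1$ it resolves the complex null cone of $x$.

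Let $\mathcal P_x$ be the real vector space of germs along $L$ of holomorphic 1-forms on $C$ that vanish on the fibres and are invariant under the real structure. An instanton extends holomorphically to $X$, and its pull-back to $C$ is flat on the fibres. Transport the framing along the fibres. The connection form in the resulting frame is an element $a\in\mathcal P_x\otimes\mathfrak g$, which we call the *cone prepotential*.

**Theorem A.** *For every quaternionic manifold $M$, every $x\in M$ and every real Lie group $G$, the cone prepotential is a bijection*

$$\mathcal I_x(G)\longrightarrow \mathcal P_x\otimes_{\mathbb R}\mathfrak g .$$

*It is natural for homomorphisms of Lie groups and for isomorphisms of germs of quaternionic manifolds. Two unframed germs are gauge equivalent if and only if their prepotentials are conjugate by a constant element of $G$.*

Complex groups are included, regarded as real Lie groups.

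To make the theorem explicit, let $\nabla$ be a real analytic torsion-free connection preserving $Q$, such as the Levi-Civita connection of a quaternionic Kähler metric. Couple it to the instanton. Let $j$ denote the quaternionic structures of $H$ and $E$, so that $\overline{h\otimes e}=jh\otimes je$. Fix a nonzero real $\epsilon\in\Lambda^2H^*$. For $v=h\otimes e$ define $\phi_k$ by

$$(\nabla^k_{v,\dots,v}F)_x(v,h'\otimes e)=\epsilon(h,h')\,\phi_k(h,e).$$

Then $\phi_k\in S^kH^*\otimes S^{k+2}E^*\otimes\mathfrak g_{\mathbb C}$ is the totally symmetric part of $\nabla^kF$ at $x$.

**Theorem B.** *The map $A\mapsto(\phi_k)_{k\ge0}$ is a bijection from $\mathcal I_x(G)$ onto the set of all sequences $\phi_k\in S^kH^*\otimes S^{k+2}E^*\otimes\mathfrak g_{\mathbb C}$ such that, for some constant $B$,*

$$\phi_k(jh,je)=\overline{\phi_k(h,e)},\qquad \sup_{|h|=|e|=1}|\phi_k(h,e)|\le B^{k+1}k!\,.$$

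Here the bar is conjugation with respect to $\mathfrak g$. Thus $\phi_k$ carries exactly $(k+1)\binom{2n+k+1}{k+2}\dim G$ free real parameters. The equations are overdetermined for $n\ge2$, but neither the Lie bracket nor the curvature of $M$ obstructs these data.

**Corollary.**

1. *$\mathcal I_x(G)$ is canonically in bijection with the germs of closed $\mathfrak g$-valued 2-forms that have type $(1,1)$ for all $J$.*
2. *The holonomy algebra of a germ is generated by the real and imaginary parts of the values of the $\phi_k$. Every finite-dimensional real Lie algebra occurs, at every point of every quaternionic manifold.*
3. *If $M$ is connected and simply connected, a global framed instanton is determined by its cone prepotential.*

The next two results concern extension beyond germs.

For $M=\mathbb H^n$ and $x=0$, take $\nabla$ flat, $H=\mathbb C^2$, $E=\mathbb C^{2n}$ and $\epsilon=\det$. Identify $H\otimes E$ with $\operatorname{Hom}(H,E)$ by $(h\otimes e)u=\epsilon(h,u)e$. The operator norm restricts to the Euclidean norm on $\mathbb H^n$. We shall see that

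$$a=V(h,e)\,\epsilon(h,dh),\qquad V=\sum_{k\ge0}\frac{\phi_k}{k!\,(k+2)}. \tag{1}$$

Fix an embedding $\mathfrak g_{\mathbb C}\subset\mathfrak{gl}_r(\mathbb C)$ and use the operator norm there too.

**Theorem C.** *Let $\Lambda\ge1$. Suppose that, for $|h|=1$ and $|e|<1$, the series (1) converges locally uniformly and $\|V(h,e)\|\le\Lambda$. Then the germ extends to an instanton on the ball of radius $\Lambda^{-1/2}$ in $\mathbb H^n$. This radius is sharp for every $n$ and $\Lambda$, already for $G=\mathrm{SU}(2)$.*

For $\Lambda=1$ this gives instantons on the whole unit ball, that is, on quaternionic hyperbolic space.

The *charge* of an $\mathrm{SU}(r)$-instanton on $\mathbb{HP}^n$ is the integer $c_2$ of its pull-back to the twistor space $\mathbb{CP}^{2n+1}$. We use the standard metric.

**Theorem D.** *Two framed $\mathrm{SU}(r)$-instantons on $\mathbb{HP}^n$, of charges $c$ and $c'$, are isomorphic if their invariants $\phi_k$ agree for $0\le k<c+c'$. For $n=1$ and every $c=c'\ge1$, this range of $k$ cannot be shortened.*

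I do not characterise which data extend to a given compact manifold.

### Sources of the ideas

In four dimensions, symmetrised derivatives as free data are Penrose's *exact sets* and *null data* [PR, §§5.10–5.11]; see also [Fr]. Sparling and Newman construct self-dual fields on flat four-space from data at null infinity; see [Ne] and [BM, §2]. Takasaki [Ta] treats the flat complex equations by power series. In flat space, $V$ plays the role of the normal-gauge prepotential $V^{++}(x^+,u^-)$ of [GIOS], and the operator in §5 is their harmonic space operator. So I do not claim the existence of free data on flat four-space as new.

The main new step is the construction in §3, which recovers the twistor bundle by parallel transport along curves in $C$. It works on any curved background in any dimension, and it gives convergence and reality together. The proofs do not use the results of [DPS1, DPS2].

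## 2. Twistor preliminaries

We use the following standard facts [AHS, Sa1, Sa2, Ko].

The twistor space $p:Z=\{J\in Q:J^2=-1\}\to M$ is a complex manifold of dimension $2n+1$. The map $dp:T_JZ\to(T_{p(J)}M,J)$ is complex linear, and $\sigma(J)=-J$ is antiholomorphic. The fibres of $p$ are rational curves with normal bundle $\mathcal O(1)^{2n}$.

By Kodaira's theorem, the small deformations $L_y$ of $L$ form a complex manifold $X$ with $T_yX=H^0(L_y,N_y)$, where $N_y\cong\mathcal O(1)^{2n}$ is the normal bundle. The involution $\sigma$ acts on $X$, and near $x$ its fixed set is $M$. This makes $(M,Q)$ real analytic. We shrink $X$ whenever necessary.

Put $Y=\{(y,z)\in X\times Z:z\in L_y\}$, with projections $\nu:Y\to X$ and $\mu:Y\to Z$. Then $\nu$ is a holomorphic $\mathbb P^1$-bundle and $\mu$ is a submersion. Let $K=\ker d\mu$. On each $L_y$ there is an exact sequence

$$0\to K\to T_yX\otimes\mathcal O\to N_y\to0. \tag{2}$$

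Locally $TX=H\otimes E$, $Y=\mathbb P(H)$ and $K_{[h]}=h\otimes E$. Write $\Sigma_z=\nu(\mu^{-1}(z))$. We identify $L$ with $\nu^{-1}(x)$, so that $L\subset C=\mu^{-1}(L)\subset Y$.

A *holomorphic instanton* is a holomorphic connection on $X$ whose curvature vanishes on every $\Sigma_z$. Equivalently, the curvature lies in $\Lambda^2H^*\otimes S^2E^*$.

Here is the Ward correspondence in the form we need.

**Lemma 1.** *Let $X'\subset X$ be open.*

(a) *Every holomorphic section of $K^*$ over $\nu^{-1}(X')$ equals $\nu^*A|_K$ for a unique holomorphic 1-form $A$ on $X'$.*

(b) *Let $\mathcal V$ be a holomorphic vector bundle on $\mu(\nu^{-1}(X'))$, trivial on every $L_y$ with $y\in X'$. The spaces $H^0(L_y,\mathcal V)$ form a bundle $\widehat{\mathcal V}$ with $\nu^*\widehat{\mathcal V}=\mu^*\mathcal V$. It has a unique holomorphic connection for which pull-backs of local sections of $\mathcal V$ are parallel along $K$. This connection, the Ward transform of $\mathcal V$, is an instanton.*

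(c) *Let $A$ be its connection form in a holomorphic frame $\Psi$, and let $s$ be a smooth local section of $\mu$. In the frame $s^*\nu^*\Psi$, the $\bar\partial$-operator of $\mathcal V$ is $\bar\partial+(s^*\nu^*A)^{0,1}$.*

(d) *For a smooth instanton $A$ on a complex vector bundle over $M$, the pull-back $p^*A$ defines a holomorphic bundle $\mathcal V_A$. Its Ward transform restricts to $A$ on $M$.*

*Proof.* (a) Dualise (2). Since $H^0(N_y^*)=H^1(N_y^*)=0$, we get $H^0(L_y,K^*)=T_y^*X$. The resulting form is holomorphic in $y$, because $TX$ is the direct sum of the restrictions of $K$ to two disjoint local sections of $\nu$.

(b) The first assertion is Grauert's base change theorem. In the frame $\nu^*\Psi$, the flat partial connection of $\mu^*\mathcal V$ along $K$ is given by a matrix of sections of $K^*$. Apply (a).

(c) Let $f$ be a local holomorphic section of $\mathcal V$, and write $\mu^*f=(\nu^*\Psi)\psi$. The holomorphic form $(d+\nu^*A)\psi$ vanishes on $K$. It is therefore a combination of the forms $\mu^*dz_i$, where the $z_i$ are holomorphic coordinates on $Z$. Its pull-back by $s$ has type $(1,0)$, which is the assertion.

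(d) The form $p^*F$ has type $(1,1)$, so $p^*A$ defines a holomorphic structure. It is trivial on real lines and hence on nearby lines. Let $A'$ be the Ward transform, and apply (c) with $s(z)=(p(z),z)$. The frame $s^*\nu^*\Psi$ is holomorphic on each real line, so it is pulled back from a smooth frame on $M$. In that frame $(p^*A)^{0,1}=(p^*A')^{0,1}$. The $(0,1)$-spaces of the various $J$ span $TM\otimes\mathbb C$, so $A=A'$ on $M$. ∎

By Ado's theorem we may fix an embedding $\mathfrak g_{\mathbb C}\subset\mathfrak{gl}_r(\mathbb C)$. Choose analytic coordinates centred at $x$, with Euler vector field $\mathcal E$. Every framed germ has a unique representative in *radial gauge*, that is, a $\mathfrak g$-valued form $A$ with $A(\mathcal E)=0$.

For an instanton this representative is real analytic. Indeed, Lemma 1(d) gives an analytic $\mathrm{GL}_r(\mathbb C)$-gauge, which we may choose to agree with the framing at $x$. The passage from that gauge to radial gauge is analytic. Hence:

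> $(*)$ $\mathcal I_x(G)$ is the set of germs of $\mathfrak g_{\mathbb C}$-valued holomorphic instantons in radial gauge with $A=\overline{\sigma^*A}$.

## 3. Proof of Theorem A

Let $G_c\subset \mathrm{GL}_r(\mathbb C)$ be the connected Lie subgroup with Lie algebra $\mathfrak g_{\mathbb C}$. Write $A\cdot u=u^{-1}Au+u^{-1}du$.

Let $\mathcal I^c$ be the set of germs at $x$ of $\mathfrak g_{\mathbb C}$-valued holomorphic instantons, modulo holomorphic germs $u:(X,x)\to(G_c,1)$. Let $\mathcal P^c$ be the space of germs along $L$ of $\mathfrak g_{\mathbb C}$-valued holomorphic 1-forms on $C$ that vanish on $K$. These are the sections of $\mu^*\Omega^1_L\otimes\mathfrak g_{\mathbb C}$.

We first prove that $\mathcal I^c\cong\mathcal P^c$.

### 3.1 The restriction map

For a holomorphic instanton $A$, the connection $\nu^*A$ is flat on the fibres of $C\to L$. Each fibre meets $L$ once, transversally. So there is a unique holomorphic germ $b:C\to G_c$ along $L$ with $b|_L=1$ and $(d+\nu^*A)b=0$ on $K$. Define

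$$\mathsf R(A)=(\nu^*A)|_C\cdot b\in\mathcal P^c .$$

Replacing $A$ by $A\cdot u$ replaces $b$ by $(\nu^*u)^{-1}b$. Thus $\mathsf R:\mathcal I^c\to\mathcal P^c$ is well defined.

We will need the leading terms of elements of $\mathcal P^c$. Choose an affine coordinate $\zeta$ on $L$ and an isomorphism $N:=N_x\cong\mathcal O(1)\otimes\mathbb C^{2n}$. The fibre coordinate on $N$ is $w\in\mathbb C^{2n}$ for finite $\zeta$, and $w/\zeta$ near $\infty$.

Then $T_xX$ consists of the $\mathbb C^{2n}$-valued polynomials in $\zeta$ of degree at most one, and

$$K_\eta=\{(\zeta-\eta)e: e\in\mathbb C^{2n}\}.$$

The normal bundle of $L$ in $C$ is $K|_L$. Its fibre coordinate is $e$ for finite $\eta$, and $\eta e$ near $\infty$.

Suppose an element of $\mathcal P^c$ vanishes to order exactly $k$ along $L$. Its leading term is a nonzero global section of $S^kK^*\otimes\Omega_L^1\otimes\mathfrak g_{\mathbb C}$. Regularity at $\infty$ forces it to have the form

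$$\alpha=\sum_{i=0}^{k-2}\alpha_i(e)\,\eta^i\,d\eta, \tag{3}$$

where the $\alpha_i$ are homogeneous polynomials of degree $k$. In particular $k\ge2$.

### 3.2 Transition functions

Let $D_+=\{|\zeta|\le1\}$, $D_-=\{|\zeta|\ge1\}\cup\{\infty\}$ and $S=D_+\cap D_-$. For a compact set $D\subset L$, let $\mathcal G(D)$ be the group of germs along $D$ of holomorphic maps $Z\to G_c$ that equal $1$ on $L$.

Call $g\in\mathcal G(S)$ a *transition function* of $A$ if there are holomorphic germs $\psi_\pm:Y\to G_c$ along $D_\pm$, equal to $1$ on $L$, such that

$$(d+\nu^*A)\psi_\pm=0\ \text{ on }K,\qquad \mu^*g=\psi_-^{-1}\psi_+ . \tag{4}$$

The next lemma is Ward's splitting construction.

**Lemma 2.**

(a) *Every $g\in\mathcal G(S)$ is a transition function of a holomorphic instanton, whose class in $\mathcal I^c$ is unique.*

(b) *If $g$ and $g'$ give the same class, then $f_-g'=gf_+$ for some $f_\pm\in\mathcal G(D_\pm)$.*

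*Proof.* (a) Trivialise $Y\cong X\times L$, by the identity over $x$. For $\delta>1$, let $\mathcal B$ be the Banach Lie algebra of $\mathfrak g_{\mathbb C}$-valued Laurent series with norm $\sum\|\xi_l\|\delta^{|l|}$. If $\delta$ is close to $1$, then $\log\mu^*g$ is a holomorphic germ $(X,x)\to(\mathcal B,0)$.

Split $\mathcal B=\mathcal B_-\oplus\mathcal B_+$ into negative and nonnegative powers of $\zeta$. The map $(\xi_-,\xi_+)\mapsto\log(e^{-\xi_-}e^{\xi_+})$ has invertible differential at $0$. The inverse function theorem gives $\mu^*g=\psi_-^{-1}\psi_+$, with $\psi_\pm$ holomorphic near $D_\pm$ and equal to $1$ on $L$.

Since $\mu^*g$ is constant along $K$, the forms $-d\psi_\pm\,\psi_\pm^{-1}$ agree on $K$ over the overlap. By Lemma 1(a) they equal $\nu^*A|_K$ for a holomorphic $\mathfrak g_{\mathbb C}$-valued form $A$. So (4) holds, and it implies that $A$ is an instanton.

Suppose $(A',\psi'_\pm)$ also satisfies (4) for $g$. Then $\psi_+\psi_+'^{-1}=\psi_-\psi_-'^{-1}$ is holomorphic on each whole line $L_y$. It therefore equals $\nu^*u$, with $u(x)=1$. Lemma 1(a) gives $A'=A\cdot u$.

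(b) After a gauge transformation, $g$ and $g'$ belong to the same $A$. Then $\psi_\pm^{-1}\psi'_\pm$ is constant along $K$. The submersion $\mu$ is injective on $L$, so this germ equals $\mu^*f_\pm$ with $f_\pm\in\mathcal G(D_\pm)$. Substitute into (4). ∎

### 3.3 The inverse map

We associate with each $z$ near $L$ a curve in the cone, namely its intersection with $\Sigma_z$.

The manifold

$$Y\times_XC=\{(y,z,\eta): z\in L_y,\ \eta\in L_y\cap L\}$$

is a $\mathbb P^1$-bundle over $C$, of dimension $2n+2$. Its projection to $Z\times L$ is the identity on $\{x\}\times L\times L$. At $(x,\zeta,\eta)$, the induced map on normal spaces is

$$K_\eta\subset T_xX\to N_\zeta,\qquad e\mapsto w=(\zeta-\eta)e. \tag{5}$$

This is an isomorphism whenever $\zeta\ne\eta$, including when one of them is $\infty$, because $K_\eta\cap K_\zeta=0$.

So the projection has a unique holomorphic inverse germ along $\{(\zeta,\eta)\in L\times L:\zeta\neq\eta\}$. Write it as $(z,\eta)\mapsto(y(z,\eta),z,\eta)$. Then

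$$y(z,\eta)\in\Sigma_z\cap\Sigma_\eta,\qquad y(\zeta,\eta)=x\quad(\zeta\in L).$$

Put $\gamma_z(\eta)=(y(z,\eta),\eta)\in C$.

For $\zeta\in S$, let $\ell_\zeta\subset L$ be the closed arc $\eta=-t\zeta$, run from $t=\infty$ to $t=0$. It avoids $\zeta$. For $a\in\mathcal P^c$ and $z\in Z$ near $\zeta$, define

$$g_a(z)=\text{the parallel transport of }d+\gamma_z^*a\text{ along }\ell_\zeta. \tag{6}$$

The differential equation is holomorphic in $(z,\eta)$ near the compact arc. Hence $g_a$ is holomorphic in $z$, and it does not change when $\ell_\zeta$ is replaced by a nearby arc with the same ends. The germs at the points of $S$ therefore fit together. Also $g_a=1$ on $L$, since $a$ vanishes on $L$. So $g_a\in\mathcal G(S)$.

Let $\mathsf W(a)\in\mathcal I^c$ be the class that Lemma 2 assigns to $g_a$.

**Lemma 3.** $\mathsf W\circ\mathsf R=\mathrm{id}$.

*Proof.* Let $a=\mathsf R(A)$, with $b$ as in §3.1. For $(y,z)$ and $(y',z)$ in $Y$ near a point of $L$, let $P_z(y,y')$ be the parallel transport of $A$ from $y'$ to $y$ within a small ball in $\Sigma_z$. It is independent of the path, because $A$ is flat on $\Sigma_z$, and it is holomorphic in all arguments. Put

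$$\psi_+(y,z)=P_z\big(y,y(z,\infty)\big)\,b(\gamma_z(\infty)),\qquad
\psi_-(y,z)=P_z\big(y,y(z,0)\big)\,b(\gamma_z(0)).$$

These are defined near $D_+$ and $D_-$ respectively, since $\infty\notin D_+$ and $0\notin D_-$. They equal $1$ on $L$ and are parallel along $K$. Near $S$,

$$\psi_-^{-1}\psi_+=b(\gamma_z(0))^{-1}\,P_z\big(y(z,0),y(z,\infty)\big)\,b(\gamma_z(\infty)).$$

The path $y(z,\ell_\zeta)$ lies in $\Sigma_z$ and shrinks to $x$ as $z\to\zeta$. So the middle factor is the transport of $A$ along this path. Since $a=(\nu^*A)\cdot b$, the whole product is $g_a(z)$. Thus $g_a$ is a transition function of $A$. ∎

**Lemma 4.** *If $a'-a$ vanishes to order exactly $k$ along $L$, then so does $g_{a'}-g_a$. Moreover $\mathsf W(a')\ne\mathsf W(a)$.*

*Proof.* Write the leading term of $a'-a$ as in (3). Let $U_a(\eta_2,\eta_1)$ be the transport of $d+\gamma_z^*a$ from $\eta_1$ to $\eta_2$ along $\ell_\zeta$. Variation of constants gives

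$$g_{a'}-g_a=-\int_{\ell_\zeta}U_a(0,\eta)\;\gamma_z^*(a'-a)\;U_{a'}(\eta,\infty).$$

Both transports equal $1$ when $z\in L$. So the difference vanishes to order at least $k$. By (5), its term of order $k$ is the following section of $S^kN^*\otimes\mathfrak{gl}_r$ over $S$:

$$-\sum_{i=0}^{k-2}\alpha_i(w)\int_{\ell_\zeta}\frac{\eta^i\,d\eta}{(\zeta-\eta)^k}
=\sum_{i=0}^{k-2}(-1)^{i+1}\left(\int_0^\infty\frac{t^i\,dt}{(1+t)^k}\right)\alpha_i(w)\,\zeta^{\,i+1-k}. \tag{7}$$

The integrals on the right are finite and positive. Hence (7) is nonzero, and it involves only the powers $\zeta^{1-k},\dots,\zeta^{-1}$.

Suppose that $\mathsf W(a')=\mathsf W(a)$. Lemma 2(b) gives $f_\pm\in\mathcal G(D_\pm)$ with

$$g_{a'}-g_a=g_a(f_+-1)-(f_--1)g_{a'}. \tag{8}$$

Let $l\ge1$ be the smaller of the orders of vanishing of $f_+-1$ and $f_--1$ along $L$.

If $l<k$, then (8) shows that their terms of order $l$ agree near $S$. These terms define a nonzero global section of $S^lN^*\otimes\mathfrak{gl}_r$. This is impossible, since that bundle is a sum of copies of $\mathcal O(-l)$.

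Hence $l\ge k$, and (7) is the difference of the terms of order $k$ of $f_+-1$ and $f_--1$. The first involves only powers $\zeta^q$ with $q\ge0$. The second is homogeneous of degree $k$ in $w/\zeta$, with coefficients holomorphic on $D_-$, so it involves only powers with $q\le-k$. This contradicts the description of (7). ∎

Lemma 3 gives $\mathsf W\mathsf R\mathsf W=\mathsf W$, and Lemma 4 shows that $\mathsf W$ is injective. Hence $\mathsf R\mathsf W=\mathrm{id}$, and $\mathsf R:\mathcal I^c\to\mathcal P^c$ is a bijection.

### 3.4 Reality and naturality

Each class in $\mathcal I^c$ has a unique representative in radial gauge, and $A\mapsto\overline{\sigma^*A}$ preserves radial gauge. The involution $\sigma$ preserves $C$, its fibration and $L$. By uniqueness of $b$,

$$\mathsf R(\overline{\sigma^*A})=\overline{\sigma^*\mathsf R(A)}.$$

Here conjugation on $G_c$ is needed only near the identity, where it is defined by the exponential map.

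So $\mathsf R$ restricts to a bijection between the fixed sets of the two involutions. By $(*)$ these are $\mathcal I_x(G)$ and $\mathcal P_x\otimes\mathfrak g$.

The definition of $\mathsf R$ uses only the quaternionic structure. It commutes with Lie algebra homomorphisms, again by uniqueness of $b$. In particular, a change of framing acts by a constant adjoint transformation. This proves Theorem A. ∎

## 4. Proof of Theorem B and the Corollary

Analytic torsion-free connections preserving $Q$ exist locally, since they are the analytic sections of an analytic affine bundle. The Levi-Civita connection of a quaternionic Kähler metric is one of them. Indeed, its horizontal distribution on $Z$ is holomorphic [Sa1], and a torsion-free connection preserving $Q$ is determined algebraically by the connection it induces on $Q$.

Extend $\nabla$ holomorphically to $X$. Locally it is a tensor product connection on $H\otimes E$.

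**Step 1: each $\Sigma_z$ is totally geodesic.** Write $T\Sigma_z=h\otimes E$ for a section $h$ of $H$ along $\Sigma_z$. Put $\beta(e)=\nabla_{h\otimes e}h \bmod h$. The second fundamental form is

$$(h\otimes e,\,h\otimes e')\mapsto\beta(e)\otimes e'\in(H/h)\otimes E.$$

It is symmetric because $\nabla$ is torsion-free. Taking $e,e'$ independent gives $\beta=0$.

**Step 2: coordinates on the cone.** By Step 1, $\exp_x$ identifies the germ of $C$ with the germ along the zero section of $\{([h],h\otimes e)\}=K|_L$. This identification commutes with $\sigma$. So the elements of $\mathcal P^c$ are exactly the forms

$$a=V(h,e)\,\epsilon(h,dh),\qquad V=\sum_{k\ge0}V_k,\qquad V_k\in S^kH^*\otimes S^{k+2}E^*\otimes\mathfrak g_{\mathbb C},$$

for which the series converges near $L$. By the Cauchy estimates, convergence means that the $V_k$ grow at most exponentially on unit vectors. The form is real exactly when $V_k(jh,je)=\overline{V_k(h,e)}$ for all $k$.

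Use normal coordinates and put $A$ in radial gauge. Then $b=1$. For $v=h\otimes e$ and $v'=h'\otimes e$ we have $A_v(v')=V(h,e)\epsilon(h,h')$. In radial gauge $\mathcal L_{\mathcal E}A=\iota_{\mathcal E}F$, so

$$\epsilon(h,h')\sum_k(k+2)V_k(h,e)=(\exp_x^*F)_v(v,v')=\widehat F_v(v,\Theta_vv'). \tag{9}$$

Here $\widehat F_v=\sum_k\frac1{k!}(\nabla^k_{v,\dots,v}F)_x$ is the curvature at $\exp_xv$, transported back to $x$. The endomorphism $\Theta_v$ of $T_xX$ is $d(\exp_x)_v$ followed by transport back to $x$.

**Step 3: $\Theta_v$ contributes only a scalar factor.** Let $e\ne0$ and put $T_v=H\otimes e+h\otimes E$. In a parallel frame, $\Theta_vv'$ is the value at time $1$ of the Jacobi field $\xi$ with $\xi(0)=0$ and $\xi'(0)=v'$.

The Jacobi equation is $\xi''=R^\nabla(v,\xi)v$. Curvature endomorphisms lie in $\mathfrak{sl}(H)\oplus\mathfrak{gl}(E)$, so they map $v$ into $T_v$. Hence $\xi''\in T_v$, and $\Theta_vv'\in T_v$. By Step 1, $\Theta_v$ also preserves $h\otimes E$.

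Thus $\Theta_v$ acts on the line $T_v/(h\otimes E)$ by a scalar $\rho$, which is holomorphic on $C\setminus L$. It is an eigenvalue of $\Theta_v$, and $\Theta_0=\mathrm{id}$. So $\rho$ extends holomorphically across $L$ with value $1$. It is real with respect to $\sigma$ and independent of $A$.

The form $\widehat F_v(v,\cdot)$ vanishes on $h\otimes E$. Therefore (9) becomes

$$\sum_k(k+2)V_k=\rho\,\sum_k\frac{\phi_k}{k!}. \tag{10}$$

Multiplication by $\rho$ and the map $V_k\mapsto(k+2)V_k$ are linear automorphisms of $\mathcal P^c$. Both preserve reality and the order of vanishing along $L$. So Theorem B follows from Theorem A. In flat space $\rho=1$, which gives (1). ∎

*Proof of the Corollary.*

(1) Theorem A for $G=\mathbb R$ identifies $\mathcal P_x$ linearly with $\mathcal I_x(\mathbb R)$. By the Poincaré lemma, this is the space of germs of closed real 2-forms of type $(1,1)$ for all $J$. Tensor with $\mathfrak g$.

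(2) Let $\mathfrak h$ be the subalgebra in the statement. Theorem B gives an $\mathfrak h$-valued instanton with the given $\phi_k$, and by uniqueness it is our germ. So the holonomy algebra is contained in $\mathfrak h$. It also contains $\mathfrak h$, since it contains the values of all $\nabla^kF$ at $x$ [KN, II.10].

To realise a Lie algebra with basis $\xi_0,\dots,\xi_d$, take $\phi_k=p_k\xi_k$ for $k\le d$, where the $p_k$ are nonzero scalar polynomials satisfying the reality condition. Take $\phi_k=0$ for $k>d$.

(3) An instanton is analytic in its radial gauges. The transition functions between these gauges are analytic, because they satisfy $du=uA'-Au$. For an analytic connection on a simply connected manifold, the holonomy group equals the local holonomy group [KN, Theorem II.10.8].

Apply this to the product of two instantons with isomorphic germs. The isomorphism of fibres at $x$ is fixed by the local holonomy, hence by the holonomy. It therefore extends by parallel transport to all of $M$. ∎

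## 5. Proof of Theorem C

Here $X=\operatorname{Hom}(H,E)$ and $Z=\{[w,u]\in\mathbb P(E\oplus H):u\ne0\}$, with $L_y=\{[yu,u]\}$. Let $A$ be the given germ, in radial gauge.

The function $V$ satisfies $V(th,t^{-1}e)=t^{-2}V(h,e)$ and vanishes to second order in $e$. By the Schwarz lemma,

$$\|V(h,e)\|\le\Lambda|e|^2\qquad(|h|=1,\ |e|<1). \tag{11}$$

**Extension of the twistor bundle.** Put $\hat u=(\bar u_2,-\bar u_1)$, so that $\epsilon(\hat u,u)=|u|^2$. The map

$$s[w,u]=\big(\hat u\otimes w/|u|^2,\ [w,u]\big)$$

is a smooth section of $\mu$, and $\nu\circ s$ takes values in the cone. By Lemma 1(c), near $L$ the bundle $\mathcal V_A$ is the trivial smooth bundle with operator $\bar\partial+\theta$, where

$$\theta=s^*\nu^*A=V\big(\hat u,w/|u|^2\big)\,\epsilon(\hat u,d\hat u).$$

The right side is defined on all of $Z'=\{|w|<|u|\}$. In the chart $u=(1,\zeta)$ it is a multiple of $d\bar\zeta$, with coefficient holomorphic in $w$. So $\bar\partial\theta=0$ and $\theta\wedge\theta=0$. Thus $\bar\partial+\theta$ defines a holomorphic bundle $\mathcal V$ on $Z'$ that extends $\mathcal V_A$.

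**Triviality on lines.** Let $\|y\|<\Lambda^{-1/2}$, so that $L_y\subset Z'$. Put $\lambda=1+|\zeta|^2$. By (11) and homogeneity, on $L_y$ we have

$$\|\theta(\partial_{\bar\zeta})\|\le\Lambda\|y\|^2/\lambda .$$

The bundle $\mathcal V|_{L_y}$ has degree zero. If it is nontrivial, Grothendieck's splitting theorem gives a nonzero holomorphic section of its twist by $\mathcal O(-1)$. This is a smooth section $f$ of $\mathcal O(-1)^r$ with $f_{\bar\zeta}=-\theta(\partial_{\bar\zeta})f$.

Integration by parts on the sphere gives the Bochner–Kodaira identity for $\mathcal O(-1)$. With Lebesgue measure on $\mathbb C$, it reads

$$\int|f_{\bar\zeta}|^2\lambda=\int\big|f_\zeta+\bar\zeta f/\lambda\big|^2\lambda+\int|f|^2\lambda^{-1}.$$

The left side is at most $\Lambda^2\|y\|^4\int|f|^2\lambda^{-1}$. Since $\Lambda\|y\|^2<1$, this forces $f=0$. So $\mathcal V|_{L_y}$ is trivial.

The Ward transform of $\mathcal V$ is therefore a holomorphic instanton on the convex set $\{\|y\|<\Lambda^{-1/2}\}$. In radial gauge it extends $A$. By the identity theorem it is $\mathfrak g$-valued on the real ball.

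**Sharpness.** Let $n=1$, and let $\tilde y$ be the adjugate of the $2\times2$ matrix $y$. For real $y$ this is the quaternionic conjugate, and $\det y=\|y\|^2$. The basic $\mathrm{SU}(2)$-instanton [At, Ch. II], continued analytically in its scale parameter, is

$$A_t=\frac t2\,\frac{y\,d\tilde y-dy\,\tilde y}{1+t\det y},\qquad F_t=\frac{t\,dy\wedge d\tilde y}{(1+t\det y)^2}\qquad(t\in\mathbb R).$$

It is in radial gauge. On the cone, $y=e\,\epsilon(h,\cdot)$ and $\tilde y=-h\,\epsilon(e,\cdot)$. There $y\tilde y=0$, so $A_t=t\,y\,d\tilde y$. This gives

$$V(h,e)=-t\,e\,\epsilon(e,\cdot),\qquad\|V(h,e)\|=|t|\,|e|^2 .$$

For $t=-\Lambda$ the hypothesis holds, and the gauge-invariant function $|F_t|$ blows up at radius $\Lambda^{-1/2}$. For $n>1$, pull this example back by the orthogonal projection $\mathbb H^n\to\mathbb H$. ∎

So even a polynomial prepotential can produce singularities. The passage to germs in Theorem A cannot simply be omitted.

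## 6. Proof of Theorem D

A coherent sheaf $\mathcal V$ on $\mathbb P^2$ is *$c$-regular* if $H^1(\mathcal V(c-1))=H^2(\mathcal V(c-2))=0$. We use two published results.

* The tensor product of a $c$-regular and a $c'$-regular vector bundle on projective space is $(c+c')$-regular [La, Proposition 1.8.9].
* Let $\Pi\subset\mathbb{CP}^3$ be a plane containing the twistor line $L$ of $x\in S^4$. An $\mathrm{SU}(r)$-instanton on $S^4$, framed at $x$, is determined up to isomorphism by $\mathcal V_A|_\Pi$ with its trivialisation on $L$ [Do].

The following standard bound is proved by Mumford's regularity argument.

**Lemma 5.** *A vector bundle $\mathcal V$ on $\mathbb P^2$ that is trivial on a line $L$ and has $c_2=c$ is $c$-regular.*

*Proof.* Consider the sequences $0\to\mathcal V(i-1)\to\mathcal V(i)\to\mathcal O_L(i)^r\to0$. They show that $H^0(\mathcal V(i))=0$ for $i<0$, and likewise for $\mathcal V^*$. By Serre duality, $H^2(\mathcal V(i))=0$ for $i\ge-2$. Riemann–Roch then gives $h^1(\mathcal V(-1))=c$, and in particular $c\geq 0$.

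For $i\ge0$, the map $H^1(\mathcal V(i-1))\to H^1(\mathcal V(i))$ is onto. Suppose it is also injective. Then $H^0(\mathcal V(i))\to H^0(\mathcal O_L(i)^r)$ is onto, and multiplying by linear forms shows the same for all larger $i$. So $h^1$ is constant from $i-1$ onwards, and it is zero by Serre vanishing.

Thus $h^1(\mathcal V(i))$ decreases strictly until it reaches zero. Hence $H^1(\mathcal V(c-1))=0$. ∎

**The case $n=1$.** Put $d=c+c'+2$. By (10), the difference of the two cone prepotentials vanishes to order at least $d$ along $L$. By Lemma 4, so does $g_{a'}-g_a$.

By Lemmas 1 and 3, $g_a$ and $g_{a'}$ are transition functions of $\mathcal V_A$ and $\mathcal V_{A'}$, between holomorphic frames that restrict to the framings on $L$. So the two bundles are isomorphic modulo the $d$-th power of the ideal of $L$, compatibly with the framings.

Let $\mathcal V,\mathcal V'$ be their restrictions to a plane $\Pi\supset L$. The obstruction to extending the isomorphism to a homomorphism $\mathcal V\to\mathcal V'$ lies in

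$$H^1\big(\Pi,\mathcal V^*\otimes\mathcal V'(-d)\big)\cong H^1\big(\Pi,\mathcal V\otimes\mathcal V'^*(c+c'-1)\big)^* .$$

This group vanishes, because $\mathcal V\otimes\mathcal V'^*$ is $(c+c')$-regular by Lemma 5.

The determinant of the extension is a section of the trivial line bundle, and it is nonzero on $L$. So the extension is an isomorphism. By Donaldson's theorem the framed instantons are isomorphic.

**The case $n>1$.** Let $0\ne e\in E$. There is a totally geodesic $\mathbb{HP}^1$ through $x$ whose complexified tangent space is $H\otimes\langle e,je\rangle$. The restrictions of $A$ and $A'$ to it are instantons of charges $c$ and $c'$. Their invariants are the restrictions of the $\phi_k$.

By the case $n=1$, the values $\phi_k(h,e)$ of $A$ and $A'$ agree for all $k$ and $h$. Since $e$ was arbitrary, Theorem B and part (3) of the Corollary show that $A$ and $A'$ are isomorphic.

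**Sharpness.** Take distinct real numbers $t_1,\dots,t_c$ and positive weights $\lambda_1,\dots,\lambda_c$. In a quaternionic coordinate $q$ centred at $x$, put

$$u_i=\sqrt{\lambda_i}\;q(1-t_iq)^{-1},\qquad \Delta=1+|u|^2,\qquad A=\frac{\operatorname{Im}(u^*du)}{\Delta}.$$

This is the 't Hooft $\mathrm{SU}(2)$-instanton of charge $c$ with centres $q^{-1}=t_i$, in ADHM form [At, Ch. II].

Let $m_k=\sum_i\lambda_it_i^k$. Near $q=0$,

$$u^*du=\sum_{k,l\ge0}m_{k+l}\,\bar q^{\,k+1}d(q^{l+1}),\qquad |u|^2=\sum_{k,l\ge0}m_{k+l}\,\bar q^{\,k+1}q^{l+1}.$$

So the $(k+1)$-jet of $A$ at $0$, and hence $\phi_k$, depends only on $m_0,\dots,m_k$.

The curvature is $F=\Delta^{-1}du^*\wedge du-\Delta^{-2}(du^*u)\wedge(u^*du)$. At a small real point $q=s$ it equals $\kappa(s)\,d\bar q\wedge dq$, where

$$\kappa(s)=\Delta^{-1}\sum_i\frac{\lambda_i}{(1-t_is)^4}-\Delta^{-2}\Big(\sum_i\frac{\lambda_i s}{(1-t_is)^3}\Big)^2 .$$

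We have $\kappa(0)>0$, so the germ of $\kappa$ is determined by $|F|$ and is gauge invariant. Its coefficient of $s^k$ is $\binom{k+3}{3}m_k$ plus a polynomial in lower moments.

The Jacobian of $(\lambda_i,t_i)\mapsto(m_0,\dots,m_{2c-1})$ is $\prod\lambda_i$ times a confluent Vandermonde determinant, so it is nonzero. We can therefore change $m_{2c-1}$ while keeping $m_0,\dots,m_{2c-2}$ fixed. This gives inequivalent instantons of charge $c$ with the same $\phi_0,\dots,\phi_{2c-2}$. ∎
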